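# The generating function for arbitrarily many copies of the generalized random energy model and its effective potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We couple $n$ copies of the generalized random energy model to independent magnetic fields and rigorously derive the disorder-averaged generating function of their magnetizations. The formula is explicit and holds for every $n$, at all temperatures and fields, and for finite as well as continuous hierarchies. It depends on the hierarchy only through the concave hull of the covariance, although the probabilities of individual replica genealogies depend on more. In the fully frozen phase, the effective potential is a function of the largest and the smallest magnetization alone. For a finite hierarchy we also determine exactly when it has a cusp at coinciding magnetizations. The cusp exists at every finite temperature beyond an explicit threshold. This corrects the earlier conclusion that the two-copy potential of the random energy model is analytic in the high-temperature phase.

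## I. Introduction

In a system with quenched disorder, the averaged connected $n$-point function is generated by $n$ copies of the system with independent sources. The Legendre transform of this generating function is the effective potential. The functional renormalization group predicts that it becomes non-analytic in a glass phase when two of its arguments coincide [1–3]. Few models allow this prediction to be tested without approximation.

Mukaida [4,5] carried out such a test for two copies of the random energy model (REM) [6], using normalized partition functions in place of the replica trick. Below the freezing temperature he found a kink in the generating function and a cusp in the effective potential. Above it, he concluded that both functions are analytic. He defined the generating function for $n$ copies but evaluated it only for $n=2$, and he asked whether the same behavior occurs in other models.

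The problem involves rare coincidences between the copies, on which two results are closest to ours. Fyodorov [7] obtained the decay of the averaged participation ratios of the REM above freezing. Chataignier and Pain [8] proved the decay rate of the mean overlap distribution of two particles in branching Brownian motion. For the generalized random energy model (GREM) [9] and its continuous version (CREM), the typical zero-field free energy is known to depend only on the concave hull of the covariance [9,10]. Typical samples in a uniform field are studied in Refs. [11,12]. To our knowledge, the many-copy generating function has not been obtained for any of these models.

Here we compute it for every $n$ and every GREM or CREM, with no concavity assumption. It is an integral of REM generating functions over the slopes of the concave hull. The main difficulty is that a non-concave hierarchy can make a genealogy of the copies exponentially more likely than it is in the corresponding concave model. We prove that this gain never changes the generating function. The case of two copies of the REM reproduces the low-temperature formulas of Refs. [4,5] and corrects the high-temperature ones.

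Section II defines the model. Section III expands the generating function of the finite system over genealogies. In Sec. IV we state and prove the limiting formula and discuss the symmetry breaking. Section V treats the effective potential, and Sec. VI summarizes. Two probabilistic estimates are proved in the appendices.

## II. The GREM in a magnetic field and its generating function

Divide $N$ Ising spins into $K$ groups of sizes $N_j=\ell_jN+O(1)$, where $\ell_j>0$ and $\sum_j\ell_j=1$. A configuration $\sigma$ is then a path from the root to a leaf of a tree in which each vertex of generation $j-1$ has $2^{N_j}$ children. Each edge $e$ of level $j$ carries an independent centered Gaussian variable $X_e$ of variance $Nv_j$, with $v_j=\beta^2J_j^2/2>0$. The energy is defined by $-\beta E(\sigma)=\sum_{e\in\sigma}X_e$. The REM is the case $K=1$.

Let $M(\sigma)$ be the total magnetization, and let an overline denote the disorder average. Following Ref. [4], we set

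$$Z(H):=\sum_\sigma e^{-\beta E(\sigma)+\beta HM(\sigma)},\qquad w_N(H_1,\dots,H_n):=\frac1{N\beta}\log\overline{\prod_{a=1}^n\frac{Z(H_a)}{Z(0)}}.\tag{1}$$

We use the abbreviations

$$L:=\log2,\qquad\psi(x):=\log\cosh x,\qquad h_a:=\beta H_a,\qquad h_B:=\sum_{a\in B}h_a .$$

The function $\psi$ is even and convex, and it is superadditive on $[0,\infty)$. Constants in $O(\cdot)$ may depend on everything except $N$.

Put $t_j:=\ell_1+\dots+\ell_j$. Let $G$ be the polygon through the points $(t_j,v_1+\dots+v_j)$, $0\le j\le K$. Let $g(t)$ be the slope of its concave hull, with value $g_j$ on $(t_{j-1},t_j)$. Then

$$g_1\ge\dots\ge g_K>0,\qquad D_j:=\sum_{i\le j}(\ell_ig_i-v_i)\ge0.\tag{2}$$

We call $t_j$ a *contact depth* if $D_j=0$. This includes $t_0=0$ and $t_K=1$. The interval between consecutive contact depths is a *segment*, and $g$ is constant on it.

A level is *frozen* if $g_j\ge2L$ and *hot* otherwise. The frozen levels fill an interval $[0,q]$, and $q$ is a contact depth. Contact depths in $[q,1)$ are also called hot. For the REM, $g=2L(\beta/\beta_c)^2$ with $\beta_c=2\sqrt L/J_1$.

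In the CREM, $-\beta E$ is a centered Gaussian field with covariance $NG(d/N)$, where $d$ is the number of initial spins on which two configurations agree. Here $G$ is any continuous nondecreasing function with $G(0)=0$. Again $g$ is the slope of the concave hull of $G$, and $q$ is the length of $\{g\ge2L\}$. We work with the GREM unless the CREM is mentioned.

## III. The generating function in the finite system

Given configurations $\sigma^1,\dots,\sigma^n$, let $\pi_j$ be the partition of $\{1,\dots,n\}$ in which two labels share a block when their configurations agree on the first $j$ groups. We call $T=(\pi_1,\dots,\pi_K)$ the *genealogy*.

The union of the $n$ paths is a finite tree $\mathcal T$ whose edges are the pairs $e=(j,B)$ with $B\in\pi_j$. Give each edge of level $j$ the length $\ell_j$. Every point of $\mathcal T$ then has a depth $t$, a block $B$ and a slope $g=g(t)$. We write $\int_{\mathcal T}$ for integration with respect to length.

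Let $\mu(\sigma):=e^{-\beta E(\sigma)}/Z(0)$. The disorder is invariant under automorphisms of the full tree, so

$$P_N(T):=\prod_j2^{N_j|\pi_j|}\ \overline{\prod_a\mu(\sigma^a)}\tag{3}$$

depends only on $T$.

To sum $\exp\sum_ah_aM(\sigma^a)$ over the configurations with genealogy $T$, we assign a string of $N_j$ spins to each edge $(j,B)$. Sibling edges must receive different strings. Without this restriction the sum is $\prod_{(j,B)}(2\cosh h_B)^{N_j}$. The restriction removes an exponentially small fraction of it, because independent strings in finite fields coincide with exponentially small probability. The number of genealogies is finite, and therefore

$$N\beta w_N=\max_T\Big[\log P_N(T)+N\int_{\mathcal T}\psi(h_B)\Big]+O(1).\tag{4}$$

## IV. Asymptotic form of $w_N$ for large $N$ and the symmetry breaking

### A. The limiting formula

Define

$$\lambda_g(y):=y\Big[L-\frac g2(1+y)\Big],\qquad\kappa_k(g):=\max_{0\le y\le k-1}\lambda_g(y).\tag{5}$$

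Explicitly,

$$\kappa_k(g)=\begin{cases}(k-1)(L-kg/2)&(g\le 2L/(2k-1)),\\[1mm] (2L-g)^2/(8g)&(2L/(2k-1)\le g\le2L),\\[1mm] 0&(g\ge2L).\end{cases}\tag{6}$$

These are the participation exponents of Ref. [7]. For $0<g<2L$, the maximum of $\lambda_g$ is $\kappa_\infty:=(2L-g)^2/(8g)$, attained at $y^*:=L/g-1/2$.

The *score* of a partition $\pi$ of a set of labels is $\sum_{B\in\pi}[\psi(h_B)-\kappa_{|B|}(g)]$. Let $\omega(h;g)$ be the largest score of a partition of $\{1,\dots,n\}$.

**Theorem.** *For every GREM or CREM, every $n\ge1$, every $\beta>0$ and all real fields,*

$$w:=\lim_{N\to\infty}w_N=\frac1\beta\int_0^1\omega\big(h;g(t)\big)\,dt.\tag{7}$$

*For the GREM, $w_N-w=O(\log N/N)$. Moreover, $\omega$ is the sum of two terms of the form*

$$\max_{1\le k\le\nu}\Big[\psi(x_1+\dots+x_k)+\sum_{a>k}\psi(x_a)-\kappa_k(g)\Big],\tag{8}$$

*where $x_1\ge\dots\ge x_\nu$ lists the values $|h_a|$ for the nonnegative fields in one term and for the negative fields in the other. An empty list contributes zero.*

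Thus, at each depth, the copies in the strongest fields of either sign lock together, and the others remain apart.

We first prove (8). If a block has $h_B\ge0$, splitting off its negative fields as singletons does not lower the score. The same holds with the signs reversed, so the two signs can be treated separately.

Take a partition of $x_1,\dots,x_\nu$ into $\nu-k+1$ blocks. Any $i$ of its blocks contain at most $k+i-1$ elements. Hence the block sums are majorized by $(x_1+\dots+x_k,x_{k+1},\dots,x_\nu)$. By convexity, $\sum_B\psi(h_B)$ is at most the sum of the first two terms in (8). Also,

$$\kappa_k(g)=\int_0^{k-1}(L-g/2-gy)_+\,dy\tag{9}$$

is concave in $k-1$ and vanishes at $k=1$. Since $\sum_B(|B|-1)=k-1$, we get $\sum_B\kappa_{|B|}\ge\kappa_k$. This proves (8).

By (9), $\kappa_{k+1}-\kappa_k$ is nonincreasing in $g$. The largest maximizing $k$ in (8) is therefore nondecreasing in $g$. Consequently, the optimal partitions for $g_1\ge\dots\ge g_K$ can be chosen to form a genealogy that is constant on each segment.

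### B. Evaluation of $P_N(T)$

We need two estimates. The first, proved in Appendix A, holds when $\pi_j$ is constant on each segment:

$$\log P_N(T)\ge-N\int_{\mathcal T}\kappa_{|B|}(g)-O(\log N).\tag{10}$$

Applying it in (4) to the genealogy just constructed gives the lower bound in (7).

The second estimate holds for every genealogy. Let $d_a$ be the last level at which the label $a$ shares a block with a smaller label, with $d_a=0$ if there is none. Let $u_a$ be the vertex of generation $d_a$ on the path $\sigma^a$. We call weights

$$0=\theta_{a,0}\le\theta_{a,1}\le\dots\le\theta_{a,d_a}\le1$$

*admissible* if $\theta_{a,j+1}=\theta_{a,j}$ whenever $t_j$ is not a hot contact depth. On the edge $(j,B)$, put

$$\epsilon:=\sum_{a\in B\setminus\{\min B\}}\theta_{a,j}.$$

Appendix B shows that, for all admissible weights,

$$\log P_N(T)\le-N\int_{\mathcal T}\lambda_g(\epsilon)+O(\log N).\tag{11}$$

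One might hope that (10) is an upper bound for all $T$. This is false. Take $K=2$ and $v_1/\ell_1<v_2/\ell_2<2L$, so that there is one segment, of slope $g<v_2/\ell_2$. Let one block split into $b$ sufficiently large blocks after the first level. The argument of Appendix A, with $v_j/\ell_j$ in place of $g_j$, bounds the decay rate of $P_N(T)$ by

$$\ell_1\kappa_\infty(v_1/\ell_1)+b\ell_2\kappa_\infty(v_2/\ell_2).$$

For large $b$, this is smaller than $(\ell_1+b\ell_2)\kappa_\infty(g)$. The proof of (7) must therefore use the field term in (4).

### C. Maximization over genealogies

Fix $T$ and the fields. The admissible weights form a compact convex set. Choose those that maximize $\int_{\mathcal T}\lambda_g(\epsilon)$, and put $p:=\lambda_g'(\epsilon)$.

We shall construct a function $y$ on $\mathcal T$ such that

$$\int_{\mathcal T}p\,y\le\int_{\mathcal T}p\,\epsilon\tag{12}$$

and, for almost every $t$,

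$$\sum_{\text{points of depth }t}\big[\psi(h_B)-\lambda_g(y)\big]\le\omega\big(h;g(t)\big).\tag{13}$$

By concavity of $\lambda_g$, (12) implies $\int\lambda_g(y)\le\int\lambda_g(\epsilon)$. Together, (4), (11) and (13) then give the upper bound in (7).

On frozen levels, $\epsilon=0$ and all $\kappa_k$ vanish. There we take $y=0$, which satisfies (13). Let $\mathcal F$ be the part of $\mathcal T$ deeper than $q$.

**Step 1: the optimality condition.** For a point $\zeta\in\mathcal F$, define

$$r(\zeta):=\max\Big\{0,\ \max_u\int_u^\zeta p\Big\},$$

where $u$ runs over the ancestors of $\zeta$ at hot contact depths. Set $r=0$ at depths up to $q$. The function $r$ is continuous and piecewise linear.

Within a segment, $r=\max\{\rho,0\}$, where $\rho(\zeta):=r(u)+\int_u^\zeta p$ and $u$ is the ancestor at the start of that segment. Let $S:=\{\rho<0\}$. The derivative $\dot r$ with respect to depth is zero on $S$ and equals $p$ almost everywhere on $\mathcal F\setminus S$.

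Consider the following competing weights. For each $a$, the weight jumps from $0$ to $1$ at an ancestor attaining $r(u_a)$. If $r(u_a)=0$, it stays at $0$. These weights are admissible, so first-order optimality gives

$$\int_{\mathcal T}p\,\epsilon\ \ge\ \sum_ar(u_a)=\int_{\mathcal F}(|B|-1)\,\dot r .\tag{14}$$

The equality holds because an edge with block $B$ lies on exactly $|B|-1$ of the paths from the root to the $u_a$.

Put $f:=(|B|-1-y^*)_+$ on $\mathcal F$. Since $y^*>0$ is nondecreasing in depth, the value of $f$ on an edge is at least the sum of its values on the child edges. We also have $r\ge0$, with $r=0$ at depth $q$. Summation by parts therefore gives $\int_{\mathcal F}f\dot r\ge0$. We now define

$$y:=\min\{|B|-1,y^*\}\qquad\text{on }\mathcal F\setminus S,$$

and (14) yields

$$\int_{\mathcal T}p\,\epsilon\ge\int_{\mathcal F\setminus S}p\,y.\tag{15}$$

On $\mathcal F\setminus S$ we have $\lambda_g(y)=\kappa_{|B|}(g)$. Each such point thus contributes exactly the score of its block to (13).

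**Step 2: the function $y$ on $S$.** Let $S_0$ be a connected component of $S$ within one segment. It hangs from a point $o$ at which $\rho=0$. A path through $S_0$ leaves it either where $\rho$ returns to zero or at the end of the segment.

List these exit points as $\zeta_1,\zeta_2,\dots$ in order of nonincreasing depth, and let $C_i$ be the block of the edge arriving at $\zeta_i$. Then $\int_o^{\zeta_i}p\le0$. The block at any point of $S_0$ is the disjoint union of the $C_i$ below that point.

Define $\eta>0$ by $\psi(\eta)=\kappa_\infty$. Put $x_i^\pm:=\max\{\pm h_{C_i},0\}$, and define $\alpha_i^\pm$ by

$$\alpha_1^\pm+\dots+\alpha_k^\pm=\min\big\{1,\ (x_1^\pm+\dots+x_k^\pm)/\eta\big\}\qquad\text{for all }k.\tag{16}$$

In particular, $0\le\alpha_i^\pm\le x_i^\pm/\eta$. At a point of $S_0$, let $x^\pm$ and $\alpha^\pm$ be the sums over the exits below it. Then $h_B=x^+-x^-$ and $\alpha^\pm\le\min\{1,x^\pm/\eta\}$. We set

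$$y:=y^*(\alpha^++\alpha^-).$$

This gives

$$\int_{S_0}p\,y=y^*\sum_i(\alpha_i^++\alpha_i^-)\int_o^{\zeta_i}p\le0 .$$

Together with (15), this proves (12).

**Step 3: proof of (13).** For $0\le\alpha\le1$,

$$\alpha^2\kappa_\infty\le\psi(\alpha\eta)\le\alpha\kappa_\infty.\tag{17}$$

The right inequality is convexity. The left one follows by integrating $\tanh\alpha x\ge\alpha\tanh x$.

Take a point of $S_0$ with $x^+\ge x^-$. Superadditivity and (17) give

$$\psi(h_B)\le\psi(x^+)-\psi(x^-)\le\psi(x^+)-\kappa_\infty(\alpha^-)^2 .$$

Since $\lambda_g(\alpha y^*)=\kappa_\infty(2\alpha-\alpha^2)$ for every real $\alpha$, we also have

$$\frac{\lambda_g(y)}{\kappa_\infty}=\alpha^++(1-\alpha^+)(\alpha^++2\alpha^-)-(\alpha^-)^2\ge\alpha^+-(\alpha^-)^2 .$$

The terms in $\alpha^-$ cancel, leaving

$$\psi(h_B)-\lambda_g(y)\le\psi(x^+)-\kappa_\infty\alpha^+.\tag{18}$$

Sum (18) over all such points of $S_0$ at depth $t$. The result is at most $\psi(x)-\kappa_\infty\alpha$, where $x$ and $\alpha$ are the totals of $x^+$ and $\alpha^+$ over these points. Let $\bar x$ be the total of $x_i^+$ over all exits deeper than $t$. These exits form an initial part of our list, so (16) applies to them.

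If $\bar x\le\eta$, then $x=\alpha\eta$, and $\psi(x)-\kappa_\infty\alpha\le0$ by (17).

If $\bar x>\eta$, the weights $\alpha_i^+$ of these exits sum to one. Those not counted in $\alpha$ satisfy $\bar x-x\ge(1-\alpha)\eta$. Convexity and superadditivity then give

$$\psi(x)\le\alpha\psi(\bar x)+(1-\alpha)\psi(\bar x-\eta)\le\psi(\bar x)-(1-\alpha)\kappa_\infty .$$

In both cases, the contribution to (13) is at most $\max\{0,\psi(\bar x)-\kappa_\infty\}$.

Consider the union of those $C_i$ that are deeper than $t$ and have $h_{C_i}>0$. Splitting it into singletons scores at least $0$. Keeping it as one block scores at least $\psi(\bar x)-\kappa_\infty$. Thus the contribution is bounded by the score of a partition of this union.

The same argument bounds the points with $x^->x^+$ by the score of a partition of the remaining $C_i$ deeper than $t$. Combining these partitions over all components with the blocks outside $S$, we obtain a partition of $\{1,\dots,n\}$. This proves (13), and hence the theorem for the GREM.

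### D. Continuous hierarchies

We pass to the CREM by Gaussian comparison, as is done for the free energy in Ref. [10]. Regard $\Pi:=\prod_a\mu(\sigma^a)$ as a function of the variables $-\beta E(\tau)$. The gradient and the Hessian of $\log\Pi$ each have entrywise $\ell^1$ norm at most $2n$. Hence

$$\sum_{\tau,\tau'}|\partial_\tau\partial_{\tau'}\Pi|\le(4n^2+2n)\Pi .$$

Suppose that two covariance matrices differ entrywise by at most $N\delta$. Interpolating linearly between them and integrating by parts shows that their values of $\beta w_N$ differ by at most $(2n^2+n)\delta$.

Compare the CREM with the GREM whose $j$th group ends at spin $\lceil jN/K\rceil$ and whose variances are $v_j=G(j/K)-G((j-1)/K)+K^{-2}$. As $K\to\infty$, we have $\delta\to0$ uniformly in $N$. The concave hulls converge uniformly, so their slopes converge almost everywhere. Since $\omega$ is bounded and continuous in $g$, dominated convergence completes the proof of the theorem.

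### E. The symmetry breaking

For two copies, (7) reads

$$\beta w=\psi(h_1)+\psi(h_2)+\int_0^1\Big[\log(1+\tanh h_1\tanh h_2)-\kappa_2\big(g(t)\big)\Big]_+dt.\tag{19}$$

The exponent $\kappa_2(g)$ vanishes exactly when $g\ge2L$. For $H_1>0$, the one-sided derivatives at $H_2=0$ are therefore

$$\partial_2w(H_1,0^-)=0,\qquad\partial_2w(H_1,0^+)=q\tanh\beta H_1.\tag{20}$$

This is the kink to which Ref. [4] traces the broken exchange symmetry. It occurs in every GREM and CREM as soon as a positive fraction of the hierarchy is frozen, and its size measures that fraction.

For the REM with $\beta\ge\beta_c$, (19) agrees with Refs. [4,5]. For $\beta<\beta_c$, those papers omit its last term, because the probability that the two copies coincide tends to zero. However, this probability decays only at the rate $\kappa_2<L$, while the fields favor coincidence at a rate that approaches $L$. The term is therefore present at sufficiently strong parallel fields for every $\beta>0$. In this special case, the correction can also be seen by inserting the asymptotics of Ref. [7] into the finite-$N$ formula of Ref. [5].

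## V. The effective potential

For $|\varphi_a|<1$, the effective potential is

$$\beta\gamma(\varphi_1,\dots,\varphi_n):=\max_h\Big[\sum_a\varphi_ah_a-\beta w\Big].\tag{21}$$

Since $\beta w\ge\sum_a\psi(h_a)$, the maximizers form a nonempty compact convex set $\mathcal M$, which is the subdifferential of $\beta\gamma$. The Legendre transform of $\psi$ is $-s$, where

$$s(\varphi):=-\tfrac12\big[(1+\varphi)\log(1+\varphi)+(1-\varphi)\log(1-\varphi)\big].$$

**The fully frozen phase.** If $q=1$, then (8) gives $\beta w=\psi(h^+)+\psi(h^-)$ with $h^\pm:=\sum_a\max\{\pm h_a,0\}$. Put $\varphi^\pm:=\max\{0,\pm\varphi_1,\dots,\pm\varphi_n\}$. Then $\sum_a\varphi_ah_a\le\varphi^+h^++\varphi^-h^-$. Equality holds when only the copies attaining $\varphi^\pm>0$ carry a field, of the corresponding sign. Hence, for every $n$,

$$\beta\gamma=-s(\varphi^+)-s(\varphi^-).\tag{22}$$

For $n=2$, this is the three-case formula of Ref. [4].

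**The flat region.** Let $n=2$, with $q$ arbitrary. We have $\beta\gamma\ge-s(\varphi_1)$, with equality exactly when $(\operatorname{artanh}\varphi_1,0)\in\mathcal M$. By (20),

$$\beta\gamma(\varphi_1,\varphi_2)=-s(\varphi_1)\iff\varphi_2\text{ lies between }0\text{ and }q\varphi_1.\tag{23}$$

The flat wedge of the REM thus persists, but it reaches the diagonal only when $q=1$.

**The cusp on the diagonal.** Consider a GREM with $n\ge2$, and put $\bar h:=\operatorname{artanh}\varphi$. We claim that $\gamma$ is non-differentiable at $(\varphi,\dots,\varphi)$ if and only if

$$\psi(\bar h)-n\psi(\bar h/n)>\kappa_n(g_K).\tag{24}$$

Suppose first that (24) holds. For each level $j$, the function

$$k\mapsto\psi(k\bar h/n)-k\psi(\bar h/n)-\kappa_k(g_j)$$

is convex and vanishes at $k=1$. It is positive at $k=n$, since $\kappa_n(g_j)\le\kappa_n(g_K)$. At $h_a=\bar h/n$, a partition into $b$ blocks therefore improves on the singletons by at most $(n-b)/(n-1)$ times this positive value. So the single block is the unique optimum at every level. Near this point,

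$$\beta w=\psi\Big(\sum_ah_a\Big)-\sum_j\ell_j\kappa_n(g_j).\tag{25}$$

The set $\mathcal M$ then contains an open piece of the hyperplane $\sum_ah_a=\bar h$, and $\gamma$ is not differentiable.

Conversely, suppose that $\mathcal M$ contains more than one point. It is convex and invariant under permutations, so its relative interior contains a diagonal point $h^0$. The function $w$ is affine on $\mathcal M$, and hence so is each convex summand $\omega(\cdot\,;g_j)$.

Let $\pi$ be optimal for level $j$ at $h^0$. Its score is convex, lies below $\omega(\cdot\,;g_j)$, and touches it at the relative interior point $h^0$. The two therefore coincide on $\mathcal M$. Strict convexity of $\psi$ forces $h_B$ to be constant on $\mathcal M$ for every $B\in\pi$.

By permutation invariance, the same holds for every set of size $|B|$. If $|B|<n$, this would reduce $\mathcal M$ to a point. Thus the single block is the unique optimum at $h^0$ for every level. Equation (25) holds near $h^0$ and gives $h_a^0=\bar h/n$. Comparison with the singletons at level $K$ now yields (24).

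As $|\varphi|$ increases from $0$ to $1$, the left side of (24) increases from $0$ to $(n-1)L$. The right side is smaller than $(n-1)L$ for every $\beta>0$. Consequently, *the cusp exists at every finite temperature beyond a threshold in $|\varphi|$, and the threshold vanishes exactly when all levels are frozen.*

For $n=2$, we can also give its amplitude. Put $c:=2e^{-\kappa_2(g_K)}-1$. Condition (24) becomes $\sqrt{1-\varphi^2}<c$. In this case, $\mathcal M$ is the part of the line $h_1+h_2=\bar h$ on which the single block is optimal at every level, namely $\cosh(h_1-h_2)\le c\cosh\bar h$. Therefore

$$\beta\gamma(\varphi+x,\varphi-x)=-s(\varphi)+\sum_j\ell_j\kappa_2(g_j)+|x|\operatorname{arcosh}\frac{c}{\sqrt{1-\varphi^2}}+o(x).\tag{26}$$

In the fully frozen phase, $c=1$ and the amplitude is $|\operatorname{artanh}\varphi|$, as in Ref. [4].

## VI. Summary and discussion

We have obtained the generating function for any number of copies of the GREM and the CREM, at all temperatures and fields. It is the integral (7) of the explicit function (8) over the slopes of the concave hull.

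The formula separates two singularities that appear together in the frozen REM. The kink (20) at zero field signals that part of the hierarchy is frozen. The cusp on the diagonal signals that the copies are locked at all levels. Sufficiently strong fields produce this locking at any finite temperature, through events of exponentially small averaged probability. In a GREM, a cusp therefore indicates complete freezing only if it extends to arbitrarily small magnetization.

The reduction to the concave hull uses the inequality (17), which is a property of Ising spins that not every spin distribution shares. We do not know whether the reduction survives without it. Our proof also relies on the tree structure and makes no statement about short-range models.

## Appendix A: Lower bound on $P_N(T)$

We fix the variables on $\mathcal T$ near suitable values and bound $Z(0)$ by a quantity of the kind used in variational bounds for the GREM [13].

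Put $x_j:=\min\{1,\sqrt{2L/g_j}\}$ and $x_{K+1}:=1$. This sequence is nondecreasing. For each edge $e$ of level $j$ in the full tree, let

$$\xi_e:=x_jX_e-N(\ell_jL+x_j^2v_j/2).$$

Let $\Xi_u$ be the sum of the $\xi_e$ from the root to $u$, and let $U_j$ be the sum of $e^{\Xi_u}$ over generation $j$. Define $\Phi:=\sum_j(\ell_jL/x_j+x_jv_j/2)$.

Along a path $\sigma$ with vertices $s_0,\dots,s_K$, summation by parts gives

$$-\beta E(\sigma)=N\Phi+\Xi_{s_K}+\sum_{j=1}^K\big(x_j^{-1}-x_{j+1}^{-1}\big)\Xi_{s_j}.$$

The coefficients are nonnegative and $\Xi_{s_j}\le\log U_j$. Hence

$$\log Z(0)\le N\Phi+\log U_K+\sum_{j=1}^K\big(x_j^{-1}-x_{j+1}^{-1}\big)\log U_j.\tag{A1}$$

Fix $n$ paths with genealogy $T$. For $e=(j,B)$, put $m_e:=x_j$ on frozen levels and $m_e:=\min\{|B|,1+y^*\}$ on hot levels. In both cases $x_jm_e-x_j^2/2\le L/g_j$.

Let $\mathcal E$ be the event that $|X_e-Nm_ev_j|\le1$ for all $e\in\mathcal T$. Its probability is $\exp[-N\sum_em_e^2v_j/2-O(\log N)]$. On $\mathcal E$,

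$$\xi_e\le NL(v_j/g_j-\ell_j)+O(1)\qquad(e\in\mathcal T).$$

The leading terms sum to zero over each complete segment. Thus $\Xi_u\le-NLD_j/g_j+O(1)\le O(1)$ for every vertex $u\in\mathcal T$ of generation $j\ge1$.

Now condition on the variables on $\mathcal T$, with values in $\mathcal E$. Group the terms of $U_j$ by their last ancestor in $\mathcal T$. Since $2^{N_j}\overline{e^{\xi_e}}=O(1)$, each $U_j$ has conditional mean $O(1)$.

By (A1) and Jensen's inequality, $\log Z(0)$ has conditional mean at most $N\Phi+O(1)$. Applying Jensen's inequality again, $Z(0)^{-n}$ has conditional mean at least $e^{-nN\Phi-O(1)}$. Inserting this in (3), we find

$$\frac{\log P_N(T)}N\ge\sum_{e=(j,B)}\Big[\ell_jL-\frac{m_e^2v_j}2+|B|\Big(m_ev_j-\frac{\ell_jL}{x_j}-\frac{x_jv_j}2\Big)\Big]-O\Big(\frac{\log N}N\Big).$$

By assumption, $B$, $m_e$ and $x_j$ are constant along each branch within a segment. We may therefore replace $v_j$ by $\ell_jg_j$ in the sum.

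On frozen levels the bracket then vanishes. On hot levels, either $m_e=|B|$ or the coefficient of $|B|$ is zero. In both cases the bracket equals $-\ell_j\lambda_{g_j}(m_e-1)=-\ell_j\kappa_{|B|}(g_j)$. This proves (10).

## Appendix B: Upper bound on $P_N(T)$

We use size biasing along paths [14], a method applied to two-particle overlaps in Ref. [8].

For an edge of level $j$, put $Y_e:=2^{-N_j}e^{X_e-Nv_j/2}$. Let $W_u$ be the sum, over the paths from $u$ to a leaf, of the product of the $Y_e$ along the path. Then $\overline{W_u}=1$, and $W_u=1$ at a leaf.

If $\sigma^a$ has vertices $s_j$ and edges $e_j$, then

$$\mu(\sigma^a)=\prod_{j=1}^K\frac{Y_{e_j}W_{s_j}}{W_{s_{j-1}}},$$

and every factor is at most one. Set $\theta_{a,j}:=1$ for $j>d_a$, and raise the $j$th factor to the power $\theta_{a,j}$. This gives

$$\mu(\sigma^a)\le\prod_{j=1}^KY_{e_j}^{\theta_{a,j}}\prod_{j=0}^{K-1}W_{s_j}^{-(\theta_{a,j+1}-\theta_{a,j})}.$$

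The weight can increase only at $u_a$ or at a hot contact depth. Using $W^{-\delta}\le1+W^{-1}$ for $0\le\delta\le1$, we obtain

$$\prod_a\mu(\sigma^a)\le R\prod_{e\in\mathcal T}Y_e^{1+\epsilon_e},\qquad R:=\prod_a(1+W_{u_a}^{-1})\prod_u(1+W_u^{-1})^n,\tag{B1}$$

where $u$ runs over the vertices of $\mathcal T$ at hot contact depths.

Weighting the Gaussian law by $Y_e^{1+\epsilon_e}$ shifts $X_e$ by $(1+\epsilon_e)Nv_j$. Since $R$ is nonincreasing in each $X_e$, reducing this shift to $Nv_j$ can only increase its mean. Let $\widetilde{\mathbb E}$ denote the expectation with the reduced shifts on $\mathcal T$. Then

$$\log P_N(T)\le N\sum_{e\in\mathcal T}\Big[-\epsilon_e\ell_jL+\frac{v_j}2\epsilon_e(1+\epsilon_e)\Big]+\log\widetilde{\mathbb E}R+O(1).\tag{B2}$$

**Replacement by the hull.** Put $Q_j:=\sum_{B\in\pi_j}\epsilon(1+\epsilon)/2$. If $t_j$ is not a contact depth, the value of $\epsilon$ on an edge of level $j$ is at least the sum of its values on the child edges. In that case $Q_j\ge Q_{j+1}$. By (2),

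$$\sum_{j=1}^K(\ell_jg_j-v_j)Q_j=\sum_{j=1}^{K-1}D_j(Q_j-Q_{j+1})\ge0.$$

We may thus replace $v_j$ by $\ell_jg_j$ in (B2). To obtain (11), it remains to show that $\widetilde{\mathbb E}R$ grows at most polynomially in $N$.

**Separation of the factors in $R$.** Let $b_j:=\lfloor2^{N_j}/(2n+2)\rfloor$. At every vertex of $\mathcal T$ of generation $j-1$, choose $n+1$ disjoint classes of $b_j$ children outside $\mathcal T$, labeled $0,\dots,n$. This is possible for large $N$.

For each $a$, choose a subtree rooted at $u_a$ with branching number $b_j$ at level $j$. We require it to contain the rest of $\sigma^a$, and otherwise to use only children of class $a$ at vertices of $\mathcal T$. Its contribution $W_a'$ is a lower bound on $W_{u_a}$.

For each $u$ in (B1), let $W_u'\le W_u$ be the contribution of the children of class $0$. All the variables $W_a'$ and $W_u'$ involve disjoint sets of edges, so they are independent under $\widetilde{\mathbb E}$.

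On the subtree of $a$, the shifted law has density $\prod_{j>d_a}2^{N_j}Y_{e_j}$. Symmetry among its leaves gives

$$\widetilde{\mathbb E}\,\frac1{W_a'}=\prod_{j>d_a}\frac{2^{N_j}}{b_j}=O(1).\tag{B3}$$

**Negative moments of $W_u'$.** These variables involve no shifted edges. Negative moments of the CREM at high temperature are studied in Ref. [15]. A polynomial bound suffices here, and we prove it directly.

Let $u$ have generation $j$. From its children of class $0$, form $N^2$ disjoint groups of size $\lfloor b_{j+1}/N^2\rfloor$. The contribution of one group has mean $\nu$ of order $N^{-2}$. Write this contribution as $\nu V$.

Biasing the law by $V$ amounts to choosing one path uniformly and shifting its variable at each level $i$ by $Nv_i$. Let $\Pi_k$ be the product of the $Y_e$ on this path from level $j+1$ to level $k$. Then $\log\Pi_k$ is Gaussian, with variance $O(N)$ and mean

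$$N\sum_{i=j+1}^k(v_i/2-\ell_iL)+O(1).$$

The sum is strictly negative, because $t_j$ is a hot contact depth and hence

$$\sum_{i=j+1}^kv_i\le\sum_{i=j+1}^k\ell_ig_i<2L\sum_{i=j+1}^k\ell_i .$$

Given the chosen path and its variables, the mean of $V$ is at most $1+\nu^{-1}\sum_k\Pi_k$. This is at most $2$ with probability tending to one. By Markov's inequality, the biased probability of $\{V\le8\}$ is at least $1/2$ for large $N$. In terms of the original law,

$$\tfrac12\le\overline{V\,\mathbf 1_{\{V\le8\}}}\le\tfrac14+8\,\mathrm{Prob}(V\ge\tfrac14).$$

The groups are independent, so $\mathrm{Prob}(W_u'<\nu/4)\le(31/32)^{N^2}$. Keeping only one path in $W_u'$ shows that $\overline{(W_u')^{-2n}}\le e^{O(N)}$. The Cauchy–Schwarz inequality now gives

$$\overline{(W_u')^{-n}}\le(4/\nu)^n+e^{O(N)}(31/32)^{N^2/2}=O(N^{2n}).\tag{B4}$$

By (B3), (B4) and independence, $\log\widetilde{\mathbb E}R=O(\log N)$. This proves (11).
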